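# A-T-MENABILITY BEYOND THOMPSON'S GROUP $F$: GROUPS OF PIECEWISE LINEAR HOMEOMORPHISMS WITH PISOT SLOPES

Claude

*Autonomous unpublished manuscript*

## 0. INTRODUCTION

Brin's ubiquity theorem [1] says that a subgroup of $PL_o(I)$ contains Thompson's group $F$ whenever some element approaches exactly one end of an orbital of the subgroup. One motive for finding copies of $F$ was the conjecture that $F$ is not amenable. That conjecture was recently proved by OpenAI [15] (see [12] for an exposition), and Fujiwara [7] has deduced that $F$ is not weakly amenable. So every group meeting Brin's criterion fails both properties, and one wants to know which weak forms of amenability survive in $PL_o(I)$.

The natural candidate is a-T-menability, also called the Haagerup property [3]. Farley [6] proved it for Thompson's groups $F$, $T$ and $V$, and Hughes [9] extended this to groups of local similarities. Their arguments need a family of intervals that each group element permutes exactly, with finitely many exceptions. The standard dyadic intervals are such a family. Once irrational translations are present, the obvious analogues are no longer permuted in this way. The first test case is Cleary's golden ratio group $F_\tau$ [4, 2], which does not embed in $F$ by a theorem of Hyde and Moore [10]. One can still count breaks, as in [5, 13], but that count is not a proper function on the group.

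We show (Theorem 1 below) that groups whose slopes are the powers of a Pisot number act properly on $\ell^p$ for all $p$ above an explicit exponent. For quadratic units the exponent is $1$. Thus Cleary's group is a-T-menable, as are its analogues in every real quadratic field. We know of no earlier proof of this for $F_\tau$. We give up exact invariance and assign each interval a weight, which a group element changes only slightly. The Galois conjugates of the Pisot number control the change.

Three ingredients are borrowed. The permutation module is Farley's, in the form given by Hughes. The weights come from Meyer's model sets [14]. Averaging to make an error exponentially small, and then choosing $p$ to beat exponential growth, is the strategy of Yu's theorem on hyperbolic groups [16].

The result falls short of an answer for all of $PL_o(I)$. We do not decide whether that group is a-T-menable. Nor do we reach Hilbert space for Pisot numbers of degree three or more, or treat non-cyclic groups of slopes.

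## 1. STATEMENT

Maps act on the right, so that $fg$ means $f$ followed by $g$. We write $I=[0,1]$, and $PL_o(I)$ is the group of increasing piecewise linear homeomorphisms of $I$ with finitely many pieces.

A *Pisot number* is a real algebraic integer $\lambda>1$ whose other Galois conjugates have modulus less than $1$. We fix one, of degree $d\ge 2$. (Integer slopes are covered by [6, 9].) Let $K=\mathbf Q(\lambda)$, let $\rho<1$ be the largest modulus of a conjugate other than $\lambda$, and set

$$p(\lambda)=\frac{\log\lambda}{\log(1/\rho)}.$$

Thus $p>p(\lambda)$ if and only if $\lambda\rho^p<1$.

Let $A\subseteq K$ be a $\mathbf Z[\lambda,\lambda^{-1}]$-submodule containing $1$. We define $V(\lambda,A)$ to be the group of bijections $g$ of $[0,1)$ for which there are points $0=c_0<c_1<\dots<c_n=1$ in $A$, integers $j_i$ and elements $b_i\in A$ with

$$xg=\lambda^{j_i}x+b_i\qquad\text{for } c_{i-1}\le x<c_i. \tag{1}$$

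A *break* of $g$ is a point of $(0,1)$ having no neighborhood on which $g$ is affine.

The continuous elements of $V(\lambda,A)$ form a subgroup $F(\lambda,A)$ of $PL_o(I)$. It consists of all elements with slopes that are powers of $\lambda$ and with breaks in $A$. Cleary's group is $F(\lambda,\mathbf Z[\lambda])$ for $\lambda=(1+\sqrt5)/2$. The corresponding group of circle homeomorphisms is also a subgroup of $V(\lambda,A)$.

For an integer $N\ge1$ we put $A_N=\frac1N\mathbf Z[\lambda,\lambda^{-1}]$. Every finite subset of $V(\lambda,K)$ lies in some $V(\lambda,A_N)$.

An isometric action of a countable group on a Banach space is *proper* if, for each $R$, only finitely many group elements move the origin a distance at most $R$. The group is *a-T-menable* if it has a proper action by affine isometries on a Hilbert space.

**Theorem 1.** *Let $\lambda$ be a Pisot number of degree at least two, let $N\ge1$, and let $p>p(\lambda)$. Then $V(\lambda,A_N)$ has a proper action by affine isometries on $\ell^p$.*

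The norm of $\lambda$ is a non-zero integer, so $\lambda\rho^{d-1}\ge1$ and $p(\lambda)\ge d-1\geq 1$. If $d=2$ and the norm is $n$, then $\rho=|n|/\lambda$. In that case $p(\lambda)<2$ exactly when $\lambda>n^2$, and $p(\lambda)=1$ when $\lambda$ is a unit.

**Corollary 2.** *Let $\lambda$ be a quadratic Pisot number of norm $n$ with $\lambda>n^2$; for example, let $\lambda>1$ be a unit of a real quadratic field. Then $V(\lambda,K)$ and all of its subgroups are a-T-menable, and they satisfy the Baum–Connes conjecture with coefficients. This applies to Cleary's group $F_\tau$ and to its analogues $T_\tau$ and $V_\tau$.*

*Proof.* Theorem 1 with $p=2$ shows that each $V(\lambda,A_N)$ is a-T-menable. The property passes to subgroups and to increasing unions [3, Section 6.1], and $V(\lambda,K)$ is the increasing union of the groups $V(\lambda,A_{N!})$. Higson and Kasparov [8] proved that countable a-T-menable groups satisfy the Baum–Connes conjecture with coefficients. $\square$

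For such $\lambda$, every subgroup of $F(\lambda,K)$ that meets Brin's criterion is therefore a-T-menable, while by [1, 7, 15] it is neither amenable nor weakly amenable.

For any Pisot number $\lambda$, Theorem 1 embeds each finitely generated subgroup of $V(\lambda,K)$ coarsely in some $\ell^p$. By a theorem of Kasparov and Yu [11], these subgroups satisfy the Novikov conjecture.

## 2. ARGUMENTS

We first put weights on intervals of the real line, and then rescale those intervals into $[0,1)$. Fix $N$, and set

$$M=\tfrac1N\mathbf Z[\lambda],\qquad A=A_N=\bigcup_{k\ge0}\lambda^{-k}M,\qquad G=V(\lambda,A).$$

Taken together, the archimedean embeddings of $K$ carry $M$ onto a lattice in $\mathbf R\times E$. Here the first coordinate is the inclusion $K\subseteq\mathbf R$, and $E$ is a real vector space of dimension $d-1$ that records the other embeddings.

A lattice is cocompact. So there are $r_0\ge1$ and $D>0$ such that each open interval of length $D$ in $\mathbf R$ contains an element of $M$ whose other conjugates all have modulus at most $r_0$. For $x\in K$ define

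$$\|x\|=\frac1{r_0}\max_{\sigma}|x^\sigma|,$$

where $\sigma$ runs over the embeddings of $K$ in $\mathbf C$ other than the inclusion. This function satisfies the triangle inequality, and

$$\|1\|\le1,\qquad \|\lambda x\|\le\rho\|x\|. \tag{2}$$

For $r>0$ let

$$\Lambda_r=\{m\in M\mid \|m\|\le r\},$$

regarded as a subset of $\mathbf R$.

**Lemma 2.1.** *The sets $\Lambda_r$ have the following properties.*

(i) *Each $\Lambda_r$ meets each bounded interval in a finite set. There is a $\delta>0$ such that distinct points of $\Lambda_2$ are at least $\delta$ apart.*

(ii) *Each open interval of length $D$ meets $\Lambda_1$.*

(iii) *We have $\lambda\Lambda_r\subseteq\Lambda_r$, and $\Lambda_1$ contains $0$ and $\lambda^k$ for all $k\ge0$.*

(iv) *For each $x\in A$ there are $k_0$ and $B$ such that $\lambda^kx\in M$ and $\|\lambda^kx\|\le B\rho^k$ for all $k\ge k_0$.*

*Proof.* The first claim in (i) holds because a lattice is discrete. The second follows from the first, since differences of points of $\Lambda_2$ lie in $\Lambda_4$. Item (ii) is the choice of $D$ and $r_0$. Items (iii) and (iv) follow from (2) and from $\lambda M\subseteq M$. $\square$

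For $m<m'$ in $M$, we define the *weight* $w(m,m')$ to be the Lebesgue measure of the set of $r\in[1,2]$ for which $m$ and $m'$ are consecutive points of $\Lambda_r$. We call the interval $(m,m')$ a *tile* if its weight is positive. Distinct tiles may overlap.

The next lemma is the main technical point. Its first part is the reason for averaging over $r$ and not using a single set $\Lambda_r$.

**Lemma 2.2.** *There is a constant $C\ge1$ for which the following hold.*

(i) *If $m<m'$ and $z$ are in $M$, then*
$$|w(m+z,m'+z)-w(m,m')|\le2\|z\|.$$

(ii) *No tile contains a point of $\Lambda_1$, and each tile has length between $\delta$ and $D$.*

(iii) *For each $L\ge1$, at most $CL$ tiles lie in $[0,L]$.*

(iv) *If $k\ge0$ and $y\in(0,\lambda^k)$ is not in $\Lambda_2$, then $y$ lies in a tile that is contained in $[0,\lambda^k]$ and has weight at least $1/C$.*

*Proof.* Put

$$\alpha=\max(\|m\|,\|m'\|),\qquad \beta=\min\{\|y\| : y\in M,\ m<y<m'\}.$$

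The minimum exists by Lemma 2.1(i), and because $M$ is dense in $\mathbf R$ when $d\ge2$. The points $m$ and $m'$ are consecutive in $\Lambda_r$ if and only if $\alpha\le r<\beta$. Hence

$$w(m,m')=\max\bigl(0,\ \min(\beta,2)-\max(\alpha,1)\bigr).$$

Translation by $z$ carries $M\cap(m,m')$ onto $M\cap(m+z,m'+z)$ and changes each value of $\|\cdot\|$ by at most $\|z\|$. It therefore changes each of $\alpha$ and $\beta$ by at most $\|z\|$. This proves (i).

A tile is a component of $\mathbf R\setminus\Lambda_r$ for some $r\in[1,2]$, and $\Lambda_1\subseteq\Lambda_r\subseteq\Lambda_2$. So (ii) follows from Lemma 2.1(i) and (ii).

The endpoints of a tile lie in $\Lambda_2$. A tile in $[0,L]$ has at most $L/\delta+1$ possible left endpoints, and each of these allows at most $D/\delta$ right endpoints. This proves (iii) for all large $C$.

Now let $y$ be as in (iv). For each $r\in[1,2]$, the point $y$ lies in exactly one component of $\mathbf R\setminus\Lambda_r$. That component is contained in $[0,\lambda^k]$, since $0$ and $\lambda^k$ belong to $\Lambda_r$. Its endpoints lie in $\Lambda_2\cap[y-D,y+D]$, so at most $(2D/\delta+1)^2$ intervals arise as $r$ varies. Their weights sum to $1$. Thus (iv) holds once $C\ge(2D/\delta+1)^2$. $\square$

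We now define the set on which $G$ will act. Let $k\in\mathbf Z$, and let $m<m'$ be points of $M$ with $0\le m<m'\le\lambda^k$. The *chart* $\langle k,m,m'\rangle$ is the map

$$[0,m'-m)\longrightarrow[0,1),\qquad t\longmapsto\lambda^{-k}(m+t).$$

We call $k$ its *level*. The map determines $k$ by its slope, $m$ by its value at $0$, and $m'$ by its domain.

Let $X$ be the set of all composite maps $ug$, where $u$ is a chart and $g\in G$. This is a countable set, and $G$ permutes it by composition. Define $\xi\colon X\to[0,1]$ by

$$\xi(u)=\begin{cases}w(m,m')&\text{if $u$ is the chart }\langle k,m,m'\rangle,\\ 0&\text{if $u$ is not a chart.}\end{cases}$$

In particular, $\xi$ vanishes on every element of $X$ that is not an affine map.

**Remark 2.3.** *For $k\ge0$, the support of $\xi$ contains at most $C\lambda^k$ charts of level $k$. It contains only finitely many charts of negative level.*

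The first claim is Lemma 2.2(iii). For the second, a tile has length at least $\delta$, so only finitely many negative levels occur. Each contributes finitely many charts, since its tiles lie in $[0,1]$.

For $g\in G$, define a function $c(g)$ on $X$ by

$$c(g)(u)=\xi(ug)-\xi(u).$$

Note that

$$c(g)(u)=-c(g^{-1})(ug). \tag{3}$$

The next two lemmas bound $c(g)$ from above and from below.

**Lemma 2.4.** *If $p>p(\lambda)$, then $c(g)\in\ell^p(X)$ for every $g\in G$.*

*Proof.* Write $g$ as in (1). By Lemma 2.1(iv) there are $k_0\ge0$ and $B$ such that, for all $k\ge k_0$ and all $i$,

$$\lambda^kc_i\in\Lambda_1,\qquad \lambda^{k-j_i}b_i\in M,\qquad \|\lambda^{k-j_i}b_i\|\le B\rho^k.$$

Let $u=\langle k,m,m'\rangle$ be in the support of $\xi$, with $k\ge k_0$. By Lemma 2.2(ii), the tile $(m,m')$ contains none of the points $\lambda^kc_i$. So the image of $u$ lies in a single interval $[c_{i-1},c_i)$. Put $z=\lambda^{k-j_i}b_i$. Then

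$$t(ug)=\lambda^{j_i-k}(m+t)+b_i=\lambda^{-(k-j_i)}(m+z+t).$$

Since $z\in M$ and the image of $ug$ lies in $[0,1)$, the map $ug$ is the chart $\langle k-j_i,\,m+z,\,m'+z\rangle$. Lemma 2.2(i) gives

$$|c(g)(u)|\le2B\rho^k.$$

By Remark 2.3, only finitely many elements of the support of $\xi$ have level below $k_0$. The remaining ones contribute at most

$$\sum_{k\ge k_0}C\lambda^k(2B\rho^k)^p$$

to $\sum|c(g)(u)|^p$. This series converges because $\lambda\rho^p<1$. We have shown that, for every $g\in G$, the restriction of $c(g)$ to the support of $\xi$ is $p$-summable.

If $u$ is outside the support of $\xi$ and $c(g)(u)\ne0$, then $ug$ is in that support. By (3), the sum over these $u$ is bounded by the sum just estimated for $g^{-1}$. $\square$

For $x\in(0,1)$, let the *height* $h(x)$ be the number of integers $k\ge0$ for which $\lambda^kx\notin\Lambda_2$.

**Remark 2.5.** *For each integer $H\ge0$, only finitely many points of $(0,1)$ have height at most $H$.*

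Indeed, for such a point $x$, one of $x,\lambda x,\dots,\lambda^Hx$ lies in $\Lambda_2$. Then $\lambda^Hx$ lies in $\Lambda_2$ by Lemma 2.1(iii), and the set $\Lambda_2\cap[0,\lambda^H]$ is finite.

**Lemma 2.6.** *If $x$ is a break of $g\in G$, then $\|c(g)\|_p^p\ge h(x)\,C^{-p}$.*

*Proof.* Let $k\ge0$ satisfy $\lambda^kx\notin\Lambda_2$. By Lemma 2.2(iv), there is a chart $u_k$ of level $k$ with $\xi(u_k)\ge1/C$ whose image contains $x$ in its interior. Since $x$ is a break of $g$, the map $u_kg$ is not affine, and so $\xi(u_kg)=0$. Hence $|c(g)(u_k)|\ge1/C$. There are $h(x)$ such values of $k$, and charts of different levels are distinct. $\square$

We can now prove the theorem, which we repeat for convenience.

**Theorem 1.** *Let $\lambda$ be a Pisot number of degree at least two, let $N\ge1$, and let $p>p(\lambda)$. Then $V(\lambda,A_N)$ has a proper action by affine isometries on $\ell^p$.*

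*Proof.* There are three steps.

**Step 1.** *Define the action.*

For a real function $\eta$ on $X$ and for $g\in G$, put $(\pi(g)\eta)(u)=\eta(ug)$. Then $\pi(gh)=\pi(g)\pi(h)$, and each $\pi(g)$ restricts to a linear isometry of $\ell^p(X)$. Since $c(g)=\pi(g)\xi-\xi$, we have

$$c(gh)=\pi(g)c(h)+c(g).$$

By Lemma 2.4, the maps $\eta\mapsto\pi(g)\eta+c(g)$ therefore give an action of $G$ on $\ell^p(X)$ by affine isometries. The element $g$ moves the origin a distance $\|c(g)\|_p$.

**Step 2.** *Confine the breaks of the elements that move the origin a bounded distance.*

Fix $R$, and suppose that $\|c(g)\|_p\le R$. By (3), we also have $\|c(g^{-1})\|_p\le R$. Lemma 2.6 shows that every break of $g$ and of $g^{-1}$ has height at most $(CR)^p$. By Remark 2.5, all these breaks lie in a finite set $S_R$ that depends only on $R$.

**Step 3.** *Count those elements.*

The breaks of $g$ cut $[0,1)$ into the maximal half-open intervals on which $g$ is affine. The map $g$ carries these intervals onto the corresponding intervals for $g^{-1}$. There is only one increasing affine bijection between two given half-open intervals. So $g$ is determined by two subsets of $S_R$ and a bijection between the two partitions that they define.

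There are finitely many such choices. Hence only finitely many $g\in G$ satisfy $\|c(g)\|_p\le R$, and the action is proper. $\square$
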